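\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[Prime lattice points without linear independence]{Prime lattice points in ovals\\ without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Rudnick showed that the normalized remainder in the count of prime lattice points in a dilated oval has a smooth limiting density, if the Riemann Hypothesis holds and the positive ordinates of the zeros are linearly independent. Using the Riemann Hypothesis alone, we prove that a density exists for almost every oval. It is smooth for almost every oval as soon as the ordinates span an infinite-dimensional rational vector space. For every oval, we also lower the exponent of the error in their explicit formula from $4/3$ to the optimal value $1$.
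\end{abstract}

\maketitle

\section{Introduction}
This paper asks how much has to be known about the zeros of the zeta function in order to describe the fluctuations in the number of prime points of a large convex domain. We begin with the known results.

\subsection{Prime lattice points}
A \emph{symmetric oval} is a compact convex domain $\Omega\subset\R^2$, invariant under $(x,y)\mapsto(\pm x,\pm y)$, whose boundary is smooth and has positive curvature. With $\Lambda$ the von Mangoldt function, put
$$
\psi_\Omega(R)=\sum_{(m,n)\in R\Omega\cap\Z^2}\Lambda(|m|)\Lambda(|n|),\qquad
H_\Omega(R)=\frac{\psi_\Omega(R)-\area(\Omega)R^2}{R^{3/2}}.
$$
We work under the Riemann Hypothesis (RH) and write the nontrivial zeros as $\rho=\frac12+i\gamma$. Sums over $\rho$ count multiplicity. Let $\Omega^+$ be the part of $\Omega$ in the first quadrant, and set
$$
\I_\Omega(\rho)=\iint_{\Omega^+}(x^{\rho-1}+y^{\rho-1})\dd x\dd y .
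$$
Huang and Rudnick \cite[Lemma 2.3 and Proposition 3.2]{HR} proved that $\I_\Omega(\rho)\ll|\rho|^{-3/2}$, and that
\begin{equation}\label{EF}
\psi_\Omega(R)=\area(\Omega)R^2-4\sum_\rho\I_\Omega(\rho)R^{1+\rho}+\Delta_\Omega(R)
\end{equation}
with $\Delta_\Omega(R)\ll R^{4/3}(\log R)^{7/2}$. So $H_\Omega$ is bounded and has a limiting distribution $\mu_\Omega$ with respect to $\mathrm dR/R$.

Their description of $\mu_\Omega$ \cite[Theorem 1.2]{HR} requires the Linear Independence Hypothesis (LI): the positive ordinates $\gamma$, listed with multiplicity, satisfy no nontrivial rational linear relation. Under LI, the measure $\mu_\Omega$ has a smooth density, is symmetric, and is the law of
\begin{equation}\label{cos}
\sum_{\rho:\ \gamma>0}8|\I_\Omega(\rho)|\cos x_\rho,
\end{equation}
where the $x_\rho$ are independent and uniform in $[0,\pi]$.

A proof of RH, formalized in Lean, was announced by Alp\"oge in November 2026; see the accounts \cite{Banks,Liu}. We keep RH in our statements to show where it is used. LI remains open. For prime number races it has been weakened by Martin and Ng \cite{MN} and by Devin \cite{Devin}. They obtain regularity of the limiting law by assuming that some of the ordinates are rationally independent of all the others. To our knowledge, however, it has not even been excluded that all the ordinates are rational multiples of one number.

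\subsection{The value distribution}
We identify a symmetric oval with its radial function $r(\theta)$. The symmetric ovals then form an open subset $\mathcal O$ of the Fr\'echet space $\mathcal X$ of smooth, real, even, $\pi$-periodic functions. A Borel set $\mathcal N\subset\mathcal X$ is \emph{Haar null} if there is a random element $Y$ of $\mathcal X$ with $\mathbb P(r_0+Y\in\mathcal N)=0$ for every $r_0\in\mathcal X$. This is the standard extension of Lebesgue measure zero to infinite dimensions \cite{Christensen,HSY}. Countable unions of Haar null sets are Haar null, and their complements are dense. ``Almost every oval'' means every oval outside such a set.

\begin{theorem}\label{main}
Assume RH.
\begin{enumerate}
\item For almost every symmetric oval $\Omega$, the measure $\mu_\Omega$ is absolutely continuous, with a density $p_\Omega\in L^2(\R)$.
\item If the ordinates span an infinite-dimensional vector space over the rationals, then $p_\Omega\in C^\infty(\R)$ for almost every symmetric oval.
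\end{enumerate}
\end{theorem}

Part (1) assumes nothing about linear relations or multiplicities. It implies that for almost every oval, each set $\{R:H_\Omega(R)>u\}$ has a logarithmic density. We explain in \S\ref{sec:smooth} why smoothness needs more information about the ordinates.

The other two conclusions of \cite[Theorem 1.2]{HR} do depend on the linear relations, and we can say exactly how.

\begin{theorem}\label{converse}
Assume RH, and let $\mathcal U\subset\mathcal O$ be open and nonempty.
\begin{enumerate}
\item $\mu_\Omega$ is symmetric for all $\Omega\in\mathcal U$ if and only if $\sum n_\gamma$ is even in every integer relation $\sum n_\gamma\gamma=0$ among distinct positive ordinates.
\item $\mu_\Omega$ is the law of \eqref{cos} for all $\Omega\in\mathcal U$ if and only if LI holds.
\end{enumerate}
\end{theorem}

The sufficiency of these conditions is known \cite{Devin,HR}; we prove their necessity.

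For Theorem~\ref{main} we average $|\widehat\mu_\Omega(\xi)|^2$ over $\Omega$, as in Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}. The first zero alone gives the bound $1/|\xi|$, which just fails to be integrable. The missing saving comes from the following fact.

\begin{theorem}\label{lattice}
Assume RH. If $T\ge15$ and all the ordinates in $(0,T]$ are integer multiples of some $\delta>0$, then $\delta\ll T^{-1/10}$.
\end{theorem}

Counting distinct zeros gives only $\delta\ll1/\log T$. Work on zeros in arithmetic progressions, such as \cite{Putnam,LR}, concerns the opposite inclusion, of a progression in the set of ordinates.

\subsection{The second remainder term}
Our last result holds for every oval.

\begin{theorem}\label{error}
Assume RH, and let $\Omega$ be a symmetric oval. Then
$$\Delta_\Omega(R)\ll R(\log R)^3,$$
while
$$
\liminf_{R\to\infty}\frac{\Delta_\Omega(R)}{R(\log\log\log R)^2}<0<
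\limsup_{R\to\infty}\frac{\Delta_\Omega(R)}{R(\log\log\log R)^2}.
$$
\end{theorem}

So the exponent $1$ is optimal, and the bound $O(R)$ fails for every oval. The closest earlier results are for the triangle $\{x,y>0,\ x+y\le1\}$, where one counts Goldbach representations. There Fujii's exponent $4/3$ \cite{Fujii} was lowered to $1$ by Bhowmik and Schlage-Puchta \cite{BSP}, who also showed that the error is not $o(R\log\log R)$. Languasco and Zaccagnini \cite{LZ} then reached $O(R(\log R)^3)$. Those proofs use the linear form $m+n$ through the circle method. Our upper bound has the same kind of arithmetic input, and handles the curved boundary by a conformal mapping.

\subsection{The one-dimensional case}
The two bounds in Theorem~\ref{error} parallel those of von Koch and Littlewood for $\psi(x)-x$, where $\psi(x)=\sum_{n\le x}\Lambda(n)$. As in that problem, we cannot close the logarithmic gap between them. Theorem~\ref{main} has no one-dimensional counterpart, since an interval has no shape to vary. Nor does our method decide whether $\mu_\Omega$ is absolutely continuous for a prescribed oval, such as the disc.

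\section{Symmetric ovals}
From now on RH is assumed. We freely use the fact that $O(\log T)$ zeros have $T\le\gamma\le T+1$. The letter $C$ denotes constants which may change from line to line.

\subsection{Geometric preliminaries}
Let $(\pm a,0)$ and $(0,\pm b)$ be the points of $\partial\Omega$ on the axes. Parametrize $\partial\Omega$ by $x=r(\theta)\cos\theta$, $y=r(\theta)\sin\theta$, so that $xy'-x'y=r^2$. Since the curvature is positive,
\begin{equation}\label{geom}
y\asymp-x'\asymp\theta,\qquad x\asymp y'\asymp\tfrac\pi2-\theta\qquad(0<\theta<\tfrac\pi2),
\end{equation}
uniformly for $r$ in compact subsets of $\mathcal O$.

For a function $u$ on $\R$ put
$$[u]^2=\int_0^\infty\|u(\cdot+h)-u\|_2^2\,\frac{\mathrm dh}{h^2}.$$
This is a constant multiple of $\int|\xi||\widehat u(\xi)|^2\dd\xi$, and hence of the Dirichlet integral of the harmonic extension of $u$ to a half-plane.

\begin{lemma}\label{bilinear}
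If $u$ is real, Lipschitz and compactly supported, then for all $R>0$,
$$\iint_{R\Omega}u'(x)u'(y)\dd x\dd y\ll_\Omega[u]^2.$$
\end{lemma}

\begin{proof}
By scaling and mollifying, we may take $R=1$ and $u$ smooth. For $2\pi$-periodic $v$ let $[v]_*^2=\sum_n|n||\widehat v(n)|^2$. By the formulas of Green and Parseval, the integral equals
$$\int_0^{2\pi}(u\circ x)(u\circ y)'\dd\theta\ll[u\circ x]_*[u\circ y]_*.$$
Now $[v]_*^2$ is a constant multiple of the least Dirichlet integral of an extension of $v$ to the unit disc. By Douglas's formula it is also a constant multiple of
$$\iint\frac{|v(\theta)-v(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\dd\theta\dd\theta',$$
so a bi-Lipschitz change of variable alters it by a bounded factor. By \eqref{geom}, such a change turns $x(\theta)$ into $a\cos\theta$.

Extend $u$ harmonically to both half-planes and compose with $z\mapsto\frac a2(z+z^{-1})$, which maps the disc conformally onto the complement of $[-a,a]$ in the sphere. This gives an extension of $u(a\cos\theta)$ with Dirichlet integral $O([u]^2)$. Hence $[u\circ x]_*\ll[u]$, and likewise for $y$.
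\end{proof}

\subsection{Varying the boundary}
Call a family $c=(c_\gamma)$, indexed by the distinct ordinates, \emph{admissible} if it is bounded, $c_{-\gamma}=\overline{c_\gamma}$, and $|c_\gamma|\le|\gamma|$. Our estimates will not depend on $\sup|c_\gamma|$. We study the real number
\begin{equation}\label{Phi}
\Phi_c(r)=\sum_\rho c_\gamma\I_\Omega(\rho)
=\sum_\rho\frac{c_\gamma}{\rho+1}\int_0^{\pi/2}r^{\rho+1}(\cos^{\rho-1}\theta+\sin^{\rho-1}\theta)\dd\theta
\end{equation}
as a function of $r$. Perturbations of $r$ with disjoint supports contribute to it additively.

Functions $\phi\in C_c^\infty(0,\frac\pi2)$ are always extended to be even and $\pi$-periodic. Put
$$
U_j(\phi)=U_j(\phi;r)=\sum_\rho c_\gamma\,p_j(\rho)\int_0^{\pi/2}\phi\,r^{2-j}(x^{\rho-1}+y^{\rho-1})\dd\theta,
$$
where $p_1=1$, $p_2=\rho$ and $p_3=\rho(\rho-1)$. If $\phi$ is supported in $[\eta,\frac\pi2-\eta]$, then five integrations by parts and \eqref{geom} give
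\begin{equation}\label{Ubound}
U_j(\phi)\ll\eta^{-C}\|\phi\|_{C^5}\sum_\rho|\rho|^{-2}\ll\eta^{-C}\|\phi\|_{C^5},
\end{equation}
uniformly for admissible $c$ and for $r$ in compact subsets of $\mathcal O$. We may therefore differentiate term by term. At $s=0$ we get
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm ds}\Phi_c(r+s\phi)=U_1(\phi),\qquad
\frac{\mathrm d}{\mathrm ds}U_j(\phi;r+s\phi_0)=U_{j+1}(\phi\phi_0)\quad(j=1,2).
\end{equation}

In the first variation $U_1$, the terms in $x$ and $y$ might cancel. The next lemma separates them with the help of the second variation. For $v\in C_c^\infty(0,a)$ let
$$\mathcal L(v)=\sum_\rho c_\gamma(\rho-1)\int_0^av(x)x^{\rho-2}\dd x .$$

\begin{lemma}\label{separate}
With $\tilde v(\theta)=-v(x(\theta))x'(\theta)/r(\theta)^2$, we have
$$\mathcal L(v)=U_1(y\tilde v'/r)+U_2(y'\tilde v).$$
\end{lemma}

\begin{proof}
The function $V(\theta)=x^{\rho-1}+y^{\rho-1}$ satisfies
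$$(\rho-1)y'V-yV'=(\rho-1)r^2x^{\rho-2}.$$
Multiply by $c_\gamma\tilde v$, integrate by parts, and sum over $\rho$.
\end{proof}

We also need to pick out individual zeros. A \emph{kernel of size $M$} is a smooth $k:\R\to\mathbb C$ with $|k^{(j)}(s)|\le Me^{-|s|/4}$ for $0\le j\le7$. Write $\widehat k(t)=\int k(s)e^{ist}\dd s$ and
$$P_{c,k}(u)=\sum_\rho c_\gamma(\rho-1)\widehat k(\gamma)e^{i\gamma u}.$$
If $v(x)=x^{1/2}k(\log x-u)$ has compact support in $(0,a)$, then
\begin{equation}\label{LP}
\mathcal L(v)=P_{c,k}(u).
\end{equation}

\begin{lemma}\label{kernels}
Let $\gamma_0$ be a positive ordinate.
\begin{enumerate}
\item There is a kernel $k$, of size depending on $\gamma_0$, such that $P_{c,k}(u)=c_{\gamma_0}e^{i\gamma_0u}$ for all $c$.
\item If $\gamma_0\le N$, there is a kernel $k$ of size $N^C$ such that $|\widehat k(\gamma_0)|\ge N^{-C}$, and $\widehat k(\gamma)=0$ for all ordinates with $|\gamma-\gamma_0|>1$. Here $C$ is absolute.
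\end{enumerate}
\end{lemma}

\begin{proof}
For (2), take
$$\widehat k(t)=e^{-(t-\gamma_0)^2}\zeta(\tfrac12+it)\prod_{\rho:\ |\gamma-\gamma_0|\le1}(t-\gamma)^{-1}.$$
This is holomorphic for $|\Im t|<\frac12$, and the product is at most $N^C$ in modulus on the lines $\Im t=\pm\frac14$. Moving the inversion integral to these lines bounds $k$ and its derivatives. The lower bound follows from the formula
$$\log|\zeta(\sigma+it)|=\sum_{\rho:\ |\gamma-t|\le1}\log|\sigma+it-\rho|+O(\log t)\qquad(-1\le\sigma\le2)$$
of \cite[Theorem 9.6(B)]{Titchmarsh}, with $t=\gamma_0$ and $\sigma\to\frac12$. For (1), keep only the factors with $\gamma=\gamma_0$ in the product, and normalize.
\end{proof}

\subsection{Random ovals}\label{sec:random}
Fix a nonzero $\chi\ge0$ in $C_c^\infty(-1,1)$. A \emph{bump of level $n$} is a function $\beta(\theta)=\chi((\theta-\theta_0)/w)$ with $\theta_0,w\in\frac1n\Z$, $w>0$ and $[\theta_0-w,\theta_0+w]\subset(0,\frac\pi2)$. There are $O(n^2)$ of them, and $\|\beta\|_{C^j}\ll_j n^j$. Let $0<\epsilon(n)\le1/n$ decay faster than every power of $n$, and put
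$$Y=\sum_{n\ge1}\epsilon(n)\sum_{\beta\text{ of level }n}X_{n,\beta}\,\beta,$$
with the $X_{n,\beta}$ independent and uniform in $[-1,1]$. The map $X\mapsto Y$ is continuous from the product of these intervals to $\mathcal X$.

Fix $r_0\in\mathcal X$. The set $\{X:r_0+Y\in\mathcal O\}$ is open. It is therefore a countable union of \emph{boxes}, meaning products of nondegenerate closed intervals, all but finitely many equal to $[-1,1]$. So it suffices to prove that the conclusions of Theorem~\ref{main} hold almost surely on each box, with $\epsilon$ chosen independently of $r_0$.

We fix a box and write $\E$ for the average over it. On the box, $r=r_0+Y$ ranges over a compact subset of $\mathcal O$. Constants in estimates involving $\E$ may depend on $r_0$, $\epsilon$ and the box.

\subsection{An oscillatory integral}

\begin{proposition}\label{osc}
For each integer $K\ge1$ there is an integer $B$ with the following property. Let $M\ge B$ be an integer, $c$ admissible, and $k$ a kernel of size $M$. Suppose that for each $l=1,\dots,K$ there is a point $u_l$ with
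$$|u_l+30l\log M|\le1,\qquad|P_{c,k}(u_l)|\ge1/M.$$
Then for all real $\xi\ne0$,
$$\big|\E\,e^{i\xi\Phi_c(r)}\big|\le\epsilon(M^B)^{-3K}|\xi|^{-K/2}.$$
\end{proposition}

\begin{proof}
We may assume $|\xi|\ge1$. Put $n=M^B$. The constants $C$ below may depend on $K$, but not on $B$, which is chosen last.

Multiply $k$ by a smooth cutoff, with uniformly bounded derivatives, equal to $1$ for $|s|\le12\log M$ and to $0$ for $|s|\ge12\log M+1$. This changes $\widehat k(\gamma)$ by $O(M^{-2}\gamma^{-4})$, and hence changes $P_{c,k}$ by $O(M^{-2})$. So \eqref{LP} gives functions $v_1,\dots,v_K$ with
$$|\mathcal L(v_l)|\ge1/(2M),\qquad\|v_l\|_{C^7}\le M^C.$$
Their supports lie in $[M^{-C},M^{-1}]$ and are at least $M^{-C}$ apart.

For large $B$, the box does not restrict the coordinates of level $n$. Freeze all the other coordinates, and let $r_*$ be the value of $r$ when those of level $n$ vanish. Apply Lemma~\ref{separate} at $r_*$. For each $l$ we get $j=j_l\in\{1,2\}$ and a function $\phi_l$ with
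$$|U_j(\phi_l;r_*)|\ge1/(4M),\qquad\|\phi_l\|_{C^6}\le M^C.$$
The supports of the $\phi_l$ are at distance at least $M^{-C}$ from each other and from $0$ and $\frac\pi2$.

We now replace $\phi_l$ by a power of a bump. Convolve it with $\chi(\cdot/w)^j$, normalized to have integral $1$. By \eqref{Ubound}, this changes $U_j$ by at most $wM^C$, which is less than $1/(8M)$ if $1/w$ is a large fixed integer power of $M$. The convolution is a superposition of translates. Hence for some $\theta_0$ in the support of $\phi_l$, the function $\beta_l=\chi((\cdot-\theta_0)/w)$ satisfies
$$|U_j(\beta_l^j;r_*)|\ge M^{-C}.$$
Rounding $\theta_0$ to $\frac1n\Z$ changes the left side by at most $M^C/n$. The coordinates of level $n$ move $r$ by $O(n^7\epsilon(n))=O(1/n)$ in $C^5$. By \eqref{Ubound} and \eqref{deriv}, they too change it by at most $M^C/n$. Thus for large $B$ we have disjointly supported bumps $\beta_1,\dots,\beta_K$ of level $n$ such that
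$$|U_{j_l}(\beta_l^{j_l};r)|\ge1/n,\qquad|U_2(\beta_l^2;r)|\le n$$
for all values of the coordinates of level $n$.

Freeze all of these except the $s_l=X_{n,\beta_l}$. Then $\Phi_c$ is a sum $\sum_lF_l(s_l)$, so the average factors into $K$ integrals $\frac12\int_{-1}^1e^{i\xi F_l(s)}\dd s$. Writing $\epsilon=\epsilon(n)$, we have $|F_l^{(j_l)}|\ge\epsilon^{j_l}/n$ and $|F_l''|\le\epsilon^2n$. If $j_l=1$, integration by parts bounds the integral by $O((n/\epsilon+n^3)/|\xi|)$. If $j_l=2$, van der Corput's second derivative test bounds it by $O(n^{1/2}\epsilon^{-1}|\xi|^{-1/2})$. Both bounds are at most $\epsilon^{-3}|\xi|^{-1/2}$ for large $B$.
\end{proof}

\section{Counting prime points}
In this section we prove Theorem~\ref{error}. The oval is fixed and $R$ is large.

\subsection{The main terms}
Let $E(x)=\psi(x)-x$ for $x\ge0$, extended as an odd function, and let $Z(x)=-\sum_\rho x^\rho/\rho$ for $x>0$. Away from the jumps, the explicit formulas \cite[Chapter IV]{Ingham} state that
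\begin{align}
Z(x)&=E(x)+\log2\pi+\tfrac12\log(1-x^{-2})&&(x>1),\label{Zbig}\\
Z(x)&=\log\frac1x-\sum_{n\le1/x}\frac{\Lambda(n)}n-C_0-x+\frac12\log\frac{1+x}{1-x}&&(x<1),\label{Zsmall}
\end{align}
where $C_0$ is Euler's constant. The series converges boundedly on compact subsets of $(1,\infty)$. It also converges in $L^2(0,D)$ for fixed $D$, since for bounded $b_\gamma$,
\begin{equation}\label{tail}
\int_0^D\Big|\sum_{|\gamma|>T}b_\gamma\frac{x^\rho}\rho\Big|^2\dd x
\ll\sum_{|\gamma|,|\gamma'|>T}\frac1{|\gamma\gamma'|(1+|\gamma-\gamma'|)}\ll T^{-1/2}.
\end{equation}

\begin{lemma}\label{reduce}
Let $\mathcal S(R)=\iint_{R\Omega}\dd E(x)\dd E(y)$. Then $\Delta_\Omega(R)=\mathcal S(R)+O(R)$.
\end{lemma}

\begin{proof}
The count $\psi_\Omega(R)$ is the integral of $(\mathrm dx+\mathrm dE(x))(\mathrm dy+\mathrm dE(y))$ over $R\Omega$. Expanding gives $\area(\Omega)R^2+\mathcal S(R)$ and two mixed terms. If $y=f(x)$ is the upper boundary of $\Omega$, one mixed term is
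$$-4R\int_0^aE(Rx)f'(x)\dd x=-4R\int_0^aZ(Rx)f'(x)\dd x+O(R).$$
Integrating term by term turns the right side into
$$-4\sum_\rho R^{1+\rho}\iint_{\Omega^+}x^{\rho-1}\dd x\dd y+O(R).$$
The other mixed term gives the same expression with $y^{\rho-1}$.
\end{proof}

\subsection{The upper bound}
We use the following consequences of RH, due to Cram\'er and to Saffari and Vaughan \cite{SV} respectively (see \cite[\S1]{GS}). For $1\le h\le X$,
$$\int_0^XE(x)^2\dd x\ll X^2,\qquad\int_0^X(E(x+h)-E(x))^2\dd x\ll hX\log^2\frac{2X}h.$$
Let $u(x)=\chi_0(x/R)\int_{x-1}^xE(t)\dd t$, where $\chi_0$ is a smooth cutoff equal to $1$ for $|x|\le a+b$. Then
$$
\|u(\cdot+h)-u\|_2^2\ll
\begin{cases}
h^2R\log^2R,&0<h\le1,\\
hR\log^2R,&1\le h\le R,\\
R^2,&h\ge R,
\end{cases}
$$
and so $[u]^2\ll R\log^3R$.

Replacing $\mathrm dE$ by $u'(x)\dd x$ in both variables of $\mathcal S(R)$ amounts to averaging the indicator of $R\Omega$ over a unit square of shifts. This affects only $O(R)$ unit squares near the boundary, each of mass $O(\log^2R)$ for $|\mathrm dE|\times|\mathrm dE|$. By Lemma~\ref{bilinear},
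$$\mathcal S(R)\ll[u]^2+R\log^2R\ll R\log^3R .$$
Together with Lemma~\ref{reduce}, this proves the upper bound.

\subsection{Large values}
We follow the strategy of Littlewood \cite{Littlewood}: a singularity of $Z$ is transported to large scales by Dirichlet's theorem. Here the singularity appears when the boundary crosses the point $(1,1)$.

Let $\|\cdot\|$ be the norm with unit ball $\Omega$, and put $R_0=\|(1,1)\|$. Let $1/\delta$ be a large integer and $\ell=\log(1/\delta)$. Choose a smooth step $w$, with $w^{(j)}\ll\delta^{-j}$, which decreases from $1$ to $0$ across either $[R_0,R_0+\delta]$ or $[R_0-\delta,R_0]$. Put $W(x,y)=w(\|(x,y)\|)$, so that $W(1,1)=1$ in the first case and $W(1,1)=0$ in the second. With $D$ a constant such that $W$ is supported in $(-D,D)^2$, define
$$J(u,v)=\int_0^D\!\!\int_0^DW_{xy}(x,y)u(x)v(y)\dd x\dd y.$$

\begin{lemma}\label{JZZ}
We have $J(Z,Z)=\big(W(1,1)-\frac12\big)\ell^2+O(\ell)$.
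\end{lemma}

\begin{proof}
Functions on $[0,D]$ are extended by zero. We have $W_{xy}\ll\delta^{-2}$, $W_x\ll\delta^{-1}$ and $\int_0^D|W_x|\dd x\le1$. Integration by parts gives
\begin{equation}\label{BV}
|J(u,v)|\le\operatorname{Var}(v)\sup_y\int_0^D|W_x(x,y)u(x)|\dd x,
\end{equation}
and the same holds with the variables exchanged.

Fix a small $\kappa>0$. Write $Z=Z_0+Z_1+Z_2$, where $Z_0=Z\mathbf 1_{(0,\kappa]}$ and
$$Z_2(1+s)=\tfrac12\operatorname{sgn}(s)\log(|s|/\delta)\,\mathbf 1_{|s|<\delta}.$$
By \eqref{Zsmall} and Mertens' theorem, $Z_0$ is bounded. By \eqref{Zbig} and \eqref{Zsmall}, the function $Z(x)-\frac12\operatorname{sgn}(x-1)\log|x-1|$ has bounded variation on $[\kappa,D]$. Hence, in the variable $s=x-1$, the measure $\mathrm dZ_1$ differs by a measure of total variation $O(1)$ from
$$\nu=\mathbf 1_{\delta<|s|<\kappa}\frac{\mathrm ds}{2|s|}-\ell\cdot(\text{unit mass at }0).$$
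The measure $\nu$ is even, has total mass $\log\kappa$, and has total variation $O(\ell)$.

The point $(0,1)$ is interior to $R_0\Omega$, so $W=1$ on $[0,\kappa]\times[0,1+\kappa]$. Thus $J(Z_0,Z_0)=0$, and $J(Z_0,Z)=J(Z_0,Z\mathbf 1_{[1+\kappa,D]})\ll1$ by \eqref{BV}. Similarly $J(Z,Z_0)\ll1$. Since $\|Z_2\|_1\ll\delta$, we have $J(Z_2,Z_2)\ll1$, while $J(Z_2,Z_1)$ and $J(Z_1,Z_2)$ are $O(\ell)$ by \eqref{BV}. Finally $J(Z_1,Z_1)=\iint W\dd Z_1\dd Z_1$. Therefore
$$J(Z,Z)=\iint\big(W(1+s,1+t)-\tfrac12\big)\dd\nu(s)\dd\nu(t)+O(\ell).$$

Both partial derivatives of the norm are positive near $(1,1)$. So for a suitable $C$, the integrand equals $-\frac12\operatorname{sgn}s$ where $|s|\ge C\max(|t|,\delta)$, and $-\frac12\operatorname{sgn}t$ where $|t|\ge C\max(|s|,\delta)$. These regions contribute nothing, as $\nu$ is even. The origin contributes the stated main term, and the rest of the plane has measure $O(\ell)$ for $|\nu|\times|\nu|$.
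\end{proof}

Put $T=\delta^{-8}$. By Dirichlet's approximation theorem, there is an integer $1\le m\le T^{T^2}$ such that $\lambda=e^{mT}$ satisfies $\lambda^{i\gamma}=1+O(1/T)$ for all $|\gamma|\le T$. By \eqref{Zbig} and \eqref{tail}, the function $E_\lambda(x)=\lambda^{-1/2}E(\lambda x)$ differs from $Z$ by $O(\delta^2)$ in $L^2(0,D)$. As $W_{xy}\ll\delta^{-2}$, Lemma~\ref{JZZ} gives
$$\frac1{4\lambda}\int\mathcal S(\lambda s)|w'(s)|\dd s=J(E_\lambda,E_\lambda)=J(Z,Z)+O(1)=\pm\tfrac12\ell^2+O(\ell),$$
with either sign at our disposal. Since $|w'|$ is a probability density, some $R\asymp\lambda$ has $\pm\mathcal S(R)\gg R\ell^2$. As $\delta\to0$ we have $R\to\infty$ and $\log\log\log R\ll\ell$. By Lemma~\ref{reduce}, this completes the proof of Theorem~\ref{error}. \qed

\section{Commensurability of the ordinates}

\subsection{Ordinates in a lattice}
If the ordinates lie in a lattice, their multiplicities form a sequence of integers. By the explicit formula this sequence has a gap in its spectrum, because there is no prime below $2$. We adapt the determinant proof of the P\'olya--Carlson theorem \cite{Polya} to deduce that it satisfies a short linear recurrence. The primes then rule this out.

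\begin{proof}[Proof of Theorem~\ref{lattice}]
We may divide $\delta$ by an integer and decrease $T$. So it suffices to reach a contradiction when $\delta=2\pi/q$ and $T=q^{10}$, with $q$ a large real number. Put
$$n=\lceil q^3\rceil,\qquad L=2\lceil q^4\rceil,\qquad\alpha=q^{-9},\qquad w(z)=\Big(\frac{\sin\alpha z}{\alpha z}\Big)^L.$$
Then $w$ is the Fourier transform of a probability density $\phi$ supported in $[-L\alpha,L\alpha]$, where $L\alpha\le3q^{-5}$. As $w\ge0$ on $\R$, we have $\phi(0)=\max\phi\ge1$.

Let $m(k)$ be the multiplicity of the ordinate $k\delta$ if $0<k\delta\le T$, and $m(k)=0$ otherwise. The trigonometric polynomial
$$S_k(t)=\sum_{j\in\Z}m(k+j)w(j\delta)e^{ij\delta t}$$
has period $q$, and $|S_k|\le T^2$. For $T/4\le k\delta\le3T/4$ and $\frac14\le t\le4\log q$, we have the following form of Landau's formula:
\begin{equation}\label{Landau}
S_k(t)=-\sum_{l\ge2}\frac{\Lambda(l)}{l^{1/2+ik\delta}}\,\phi(\log l-t)+O(e^{-L}).
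\end{equation}
To see this, integrate $x^{-1/2-ik\delta}\phi(\log x-t)$ against the derivative of \eqref{Zbig}. With $g(z)=w(z-k\delta)e^{i(z-k\delta)t}$, the sum over $l$ equals
$$g(-i/2)-\sum_\rho g(\gamma)-\sum_{j\ge1}g\big(i(2j+\tfrac12)\big).$$
The zeros with $0<\gamma\le T$ contribute $-S_k(t)$. In all other terms $\alpha|z-k\delta|\ge q/4$. Using $|\sin z|\le e^{|\Im z|}$, they total $O(T^2(q/4)^{-L})$.

\emph{An approximate recurrence.} Let $\mathcal T$ be the monic Chebyshev polynomial of degree $n$ for the interval $[-2,2\cos(\delta/8)]$. Then $z^n\mathcal T(z+z^{-1})$ is monic of degree $2n$, with all roots on the unit circle. On that circle it is at most $4^n$ in modulus, and at most $2\cos^{2n}(\delta/16)$ outside the arc $|\arg z|<\delta/8$. Rotating it, we get a monic $P(z)=\sum_{j\le2n}P_jz^j$ such that $|P(e^{-i\delta t})|\le4^n$ for all $t$, and
$$|P(e^{-i\delta t})|\le e^{-2\kappa q}\qquad\text{for }t\in[0,q]\setminus[\tfrac14,\tfrac12],$$
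where $\kappa>0$ is absolute. On $[\frac14,\frac12]$ we have $S_k\ll e^{-L}$ by \eqref{Landau}, since $\frac12<\log2$. Hence for $T/4\le k\delta\le3T/4$,
\begin{equation}\label{approx}
\sum_{j=0}^{2n}P_jw(j\delta)m(k+j)=\frac1q\int_0^qS_k(t)P(e^{-i\delta t})\dd t\ll e^{-\kappa q}.
\end{equation}
The last coefficient on the left is $w(2n\delta)\ge\frac12$.

\emph{An exact recurrence.} Consider the matrix with rows $(m(k+j))_{0\le j<4n}$, for $T/4\le k\delta\le2T/3$. By \eqref{approx}, adding multiples of earlier columns makes every entry of the last $2n$ columns $O(e^{-\kappa q})$. So every minor of order $4n$ has modulus at most
$$(4n)!\,(CT^2e^{-\kappa q})^{2n}<1.$$
The minors are integers, so they vanish. Hence there is $Q(z)=\sum_{j<4n}Q_jz^j$ with $\max|Q_j|=1$ and
$$\sum_jQ_jm(k+j)=0\qquad(T/4\le k\delta\le2T/3).$$

\emph{The contradiction.} Take $k$ with $|k\delta-T/2|\le1$. The recurrence, and the bound $w(z)\le(q/7)^{-L}$ for real $|z|\ge T/7$, give $\sum_jQ_jS_{k+j}(t)\ll e^{-L}$. Let $t=\log p$, where $p$ is one of the first $4n$ primes, so that $p\le q^4$. Only $l=p$ contributes to \eqref{Landau}, and we obtain
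$$|Q(p^{-i\delta})|\le e^{-L/2}.$$
The $4n$ points $p^{-i\delta}$ are at least $q^{-5}$ apart. Lagrange interpolation now gives $\max|Q_j|\le4n(2q^5)^{4n}e^{-L/2}<1$, a contradiction.
\end{proof}

\subsection{The group of phases}
Let $G$ be the closure of $\{(e^{i\gamma t})_\gamma:t\in\R\}$ in the product of unit circles indexed by the distinct positive ordinates. For $\omega\in G$ put $\omega_{-\gamma}=\overline{\omega_\gamma}$ and $\omega^t=(\omega_\gamma e^{i\gamma t})_\gamma$. Let $\gamma_1$ be the least positive ordinate and $G_0=\{\eta\in G:\eta_{\gamma_1}=1\}$. Both groups carry their Haar probability measures. The character $\prod\omega_\gamma^{n_\gamma}$ is trivial on $G$ exactly when $\sum n_\gamma\gamma=0$, and trivial on $G_0$ exactly when $\sum n_\gamma\gamma\in\gamma_1\Z$.

\begin{corollary}\label{Bohr}
For $N\ge15$, the set of $\eta\in G_0$ with $|\eta_\gamma-1|<1/N$ for all $0<\gamma\le N$ has measure $O(N^{-1/10})$.
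\end{corollary}

\begin{proof}
Let $d_\gamma$ be the denominator of $\gamma/\gamma_1$, with $d_\gamma=\infty$ for an irrational ratio. Then $\eta_\gamma$ is uniform on the $d_\gamma$-th roots of unity, or on the circle. If some $\gamma\le N$ has $d_\gamma>N$, the measure is $O(1/N)$.

Otherwise the conditions force $\eta_\gamma=1$ for all $\gamma\le N$. They then define a subgroup of index $d=\operatorname{lcm}_{\gamma\le N}d_\gamma$. All these ordinates are multiples of $\gamma_1/d$, so $d\gg N^{1/10}$ by Theorem~\ref{lattice}.
\end{proof}

We have no lower bound for the gaps between ordinates. The next lemma will let us treat a cluster of nearby zeros as a whole.

\begin{lemma}\label{smallball}
Let $p(\omega)=\sum b_\gamma\omega_\gamma$ be a sum over $n$ distinct ordinates. For $0<\kappa\le1$, the set of $\omega\in G$ with $|p(\omega)|<\kappa\max|b_\gamma|$ has measure at most $C\kappa^{1/n}$, with $C$ absolute.
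\end{lemma}

\begin{proof}
Let $\tilde p(t)=\sum b_\gamma e^{i\gamma t}$. The Tur\'an--Nazarov inequality \cite{Nazarov} states that
$$\sup_I|\tilde p|\le(C|I|/|S|)^{n-1}\sup_S|\tilde p|$$
for every interval $I$ and every $S\subset I$ of positive measure. Take $I=[0,T]$ and $S=\{t\in I:|\tilde p(t)|<\kappa\max|b_\gamma|\}$. As $T\to\infty$, the left side is at least $(1-o(1))\max|b_\gamma|$. By the Kronecker--Weyl theorem, $\liminf|S|/T$ is at least the measure of the open set in the statement. The claim follows.
\end{proof}

\section{The value distribution function $p_\Omega$}
By \eqref{EF} and the Kronecker--Weyl theorem, $\mu_\Omega$ is the law of $-4\Phi_\omega(r)$ for $\omega$ uniform in $G$. Up to scaling, its Fourier transform is
$$F_r(\xi)=\int_Ge^{i\xi\Phi_\omega(r)}\dd\omega .$$
This is a pointwise limit of continuous functions of $(r,\xi)$. By Plancherel's theorem, the conclusions of Theorem~\ref{main} amount to the convergence of $\int|\xi|^j|F_r(\xi)|^2\dd\xi$, for $j=0$ and for all $j\geq0$ respectively. In particular, the exceptional sets are Borel. We use the random ovals of \S\ref{sec:random}, and by symmetry consider only large positive $\xi$.

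\subsection{Absolute continuity}
Theorem~\ref{main}(1) follows from the next estimate and Fubini's theorem.

\begin{proposition}
With $\epsilon(n)=n^{-1-\log n}$, we have
$$\E|F_r(\xi)|^2\ll\frac1{\xi(\log\xi)^2}.$$
\end{proposition}

\begin{proof}
We average first over short segments of the flow. Put
$$A(\omega)=\gamma_1\int_0^{1/\gamma_1}e^{i\xi\Phi_{\omega^t}(r)}\dd t,\qquad
\mathcal C(\omega,\omega')=\E\,A(\omega)\overline{A(\omega')}.$$
Then $\E|F_r(\xi)|^2$ is the integral of $\mathcal C$ over $G\times G$. It suffices to show that $\mathcal C\ll\xi^{-1}$ everywhere, and that $\mathcal C\ll\xi^{-3/2}$ outside a set of measure $O((\log\xi)^{-2})$.

\emph{All pairs.} For distinct $t,t'\in[0,1/\gamma_1]$, the family $c=(\omega^t-\omega^{t'})/(t-t')$ is admissible, and $|c_{\gamma_1}|\ge1$. Apply Proposition~\ref{osc} with $K=4$, a fixed $M$, and the kernel of Lemma~\ref{kernels}(1) for $\gamma_1$. This gives
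$$\E|A(\omega)|^2\ll\iint\min\big(1,|\xi(t-t')|^{-2}\big)\dd t\dd t'\ll\xi^{-1}.$$
By Cauchy--Schwarz, $\mathcal C\ll\xi^{-1}$.

\emph{Most pairs.} Write $\omega'=(\omega\eta)^\sigma$, with $\omega\in G$, $\eta\in G_0$ and $\sigma\in[-\pi/\gamma_1,\pi/\gamma_1]$ independent and uniform. Then $(\omega,\omega')$ is uniform on $G\times G$. Set
$$N=(\log\xi)^{20},\qquad\kappa=\exp(-\log^3N),\qquad M=\lceil\kappa^{-3}\rceil.$$
By Corollary~\ref{Bohr}, outside a set of $\eta$ of measure $O((\log\xi)^{-2})$ there is an ordinate $0<\gamma_0\le N$ with $|\eta_{\gamma_0}-1|\ge1/N$. Fix such an $\eta$, take the least such $\gamma_0$, and let $k$ be the kernel of Lemma~\ref{kernels}(2). For $1\le l\le4$ put
$$p_l(\omega)=P_{\omega(1-\eta),\,k}(-30l\log M).$$
This is a combination of $O(\log N)$ of the $\omega_\gamma$, and the coefficient of $\omega_{\gamma_0}$ has modulus at least $N^{-C}$. By Lemma~\ref{smallball}, we have $|p_l(\omega)|\ge\kappa$ for all four $l$, outside a set of $\omega$ of measure
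$$\ll(N^C\kappa)^{1/(C\log N)}\ll1/N .$$

Fix $\omega$ outside this set, and any $\sigma$. Then $\mathcal C(\omega,\omega')$ is an average over $t,t'\in[0,1/\gamma_1]$ of $\E\,e^{i\xi\Phi_c(r)}$, where
$$c_\gamma=\omega_\gamma e^{i\gamma t}(1-\eta_\gamma e^{i\gamma s}),\qquad s=\sigma+t'-t.$$
We check the hypothesis of Proposition~\ref{osc}, with $K=4$, for each such $c$. If $|s|\ge\kappa^2$, then $|c_{\gamma_1}|\gg\kappa^2$, because $|\gamma_1s|\le\pi+1$. In this case we use the kernel which isolates $\gamma_1$. If $|s|<\kappa^2$, we use $k$, since
$$P_{c,k}(-30l\log M-t)=p_l(\omega)+O(N^C\kappa^2)$$
has modulus at least $\kappa/2\ge1/M$. As $\log M\ll(\log\log\xi)^3$, we conclude that
$$|\mathcal C(\omega,\omega')|\le\exp(C\log^2M)\,\xi^{-2}\ll\xi^{-3/2},$$
as required.
\end{proof}

\subsection{Smoothness}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Fix an infinite, rationally independent sequence of positive ordinates. Let $d(M)$ be the largest integer $d\le M$ such that the kernels of Lemma~\ref{kernels}(1) for the first $d$ of them have size $M$. Then $d(M)$ is nondecreasing and tends to infinity. Take
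$$\epsilon(n)=n^{-1-\sqrt{d(\log n)}}.$$
On $G$, the coordinates at these ordinates are independent and uniform. So, outside a set of pairs $(\omega,\omega')$ of measure at most $M^{-d(M)}$, one of the first $d(M)$ of them has $|\omega_\gamma-\omega'_\gamma|\ge1/M$. For any fixed $K$, Proposition~\ref{osc} with $c=\omega-\omega'$ gives
$$\E|F_r(\xi)|^2\le M^{-d(M)}+\epsilon(M^B)^{-3K}\xi^{-K/2}\qquad(M\ge B).$$
Let $M$ be the largest integer with $\epsilon(M^B)^{-12}\le\xi$. The second term is then at most $\xi^{-K/4}$. By maximality, $\xi\le M^{48B\sqrt{d(M)}}$ for large $\xi$, so the first term is at most $\xi^{-\sqrt{d(M)}/(48B)}$. Since $M\to\infty$ with $\xi$, and $K$ is arbitrary, $\E|F_r(\xi)|^2$ decays faster than every power of $\xi$.
\end{proof}

Smoothness for even one oval would imply much more than Theorem~\ref{lattice}. Indeed, suppose that for some $A$ and arbitrarily large $T$, the ordinates up to $T$ are multiples of some $\delta\ge T^{-A}$. Then $\sum_\rho\I_\Omega(\rho)e^{i\gamma t}$ is within $O(T^{-1/3})$ of a function with period $O(T^A)$ and derivative $O(T)$. So $\mu_\Omega$ has mass $\gg T^{-A-2}$ within $O(T^{-1/3})$ of an endpoint of its support. A smooth density would vanish there to infinite order, so no oval could have one.

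\subsection{Symmetry and the random model}
The measures $\mu_\Omega$ together determine the joint law of the phases, in the following sense.

\begin{lemma}\label{determine}
Let $\nu,\nu'$ be probability measures on the admissible families with all $|c_\gamma|\le1$. If $\Phi_c(r)$ has the same law under $\nu$ and $\nu'$ for every $r$ in a nonempty open set $\mathcal U\subset\mathcal O$, then $\nu=\nu'$.
\end{lemma}

\begin{proof}
Fix $r\in\mathcal U$ and real $\phi_1,\dots,\phi_K\in C_c^\infty(0,\frac\pi2)$ with disjoint supports. For small $s_l$, write
$$\Phi_c\Big(r+\sum_ls_l\phi_l\Big)=\Phi_c(r)+\sum_lF_l(s_l).$$
The $K$-th power of this has integral zero against $\nu-\nu'$. In its expansion, only the term $K!\prod_lF_l(s_l)$ involves all the $s_l$. Differentiating $j_l\in\{1,2\}$ times in each $s_l$, as \eqref{Ubound} permits, we find
$$\int\prod_lU_{j_l}(\phi_l^{j_l})\dd(\nu-\nu')=0.$$
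Every real test function is a difference of two squares of test functions with slightly larger support. So the same identity holds with $\phi_l$ in place of $\phi_l^{j_l}$.

Now let $k\in C_c^\infty(-1,1)$. By Lemma~\ref{separate} and \eqref{LP},
$$\int\prod_lP_{c,k}(u_l)\dd(\nu-\nu')=0$$
whenever the $u_l$ are less than $\log a-1$ and more than $2$ apart. The left side is an absolutely convergent trigonometric series in $(u_1,\dots,u_K)$, and it vanishes on arbitrarily large cubes. Averaging over these cubes shows that all its coefficients vanish. Since $k$ is arbitrary, every product of $K$ of the $c_\gamma$ has the same mean under $\nu$ and $\nu'$. As $c_{-\gamma}=\overline{c_\gamma}$, the Stone--Weierstrass theorem gives $\nu=\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\nu$ be the Haar measure of $G$.

(1) By Lemma~\ref{determine}, $\mu_\Omega$ is symmetric throughout $\mathcal U$ exactly when $\nu$ is invariant under $\omega\mapsto-\omega$. This means that $(-1,-1,\dots)\in G$, which by duality is the stated parity condition.

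(2) The sum \eqref{cos} has the law of $-4\Phi_c(r)$ for the following random $c$. The $c_\gamma$ with $\gamma>0$ are independent, and each is the mean of $m_\gamma$ independent uniform points of the unit circle, where $m_\gamma$ is the multiplicity of the zero. By Lemma~\ref{determine}, this law is $\mu_\Omega$ throughout $\mathcal U$ exactly when $c$ has law $\nu$. That happens exactly when all $m_\gamma=1$ and $G$ is the full product of circles, which is LI.
\end{proof}

\end{document}
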